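\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\MD}{\mathcal D}
\newcommand{\ME}{\mathcal E}
\newcommand{\MF}{\mathcal F}
\newcommand{\MP}{\mathcal P}
\newcommand{\MQ}{\mathcal Q}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
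\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Rapidly Mixing Markov Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Markov chains of Diaconis and Sturmfels mix rapidly on every fiber of every integer matrix whose circuits have bounded $1$-norm. For any minimal Markov basis and the uniform distribution, the heat-bath walk mixes in time polynomial in the number of columns and independent of the fiber. The walk with unit steps mixes in time equal to the square of the diameter, up to polynomial factors. We also obtain polynomial bounds for the hypergeometric distribution. The results apply to all hierarchical models in which one variable has many levels, including the no-three-way interaction model, and to exact logistic regression with bounded covariates. Finally, we show that distance reducing Markov bases may mix exponentially slowly, even for complete intersection monomial curves.
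\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algorithm of Diaconis and Sturmfels \cite{DS} carries out an exact conditional test by running a random walk on a fiber $\{x\in\NN^n : Ax=t\}$, with steps taken from a Markov basis of $A$. Commutative algebra guarantees that the walk converges, but it gives no rate. Aoki and Takemura \cite{AT05} introduced \textit{distance reducing} Markov bases, which join the points of a fiber by short paths. With the mixing time as their motivation, Clarke and Kosta \cite{CK} showed that this property is decided by the circuits of $A$ for complete intersection monomial curves. Clarke, Kosta and Milner \cite{CKM} did the same for complete intersection toric ideals of graphs. Short paths control the diameter of a fiber, but they do not exclude bottlenecks. In this paper we bound the mixing time itself, and the bound is again governed by the circuits.

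Most known bounds are of two kinds. In the first, the matrix is fixed. Diaconis and Saloff-Coste showed that the mixing time for two-way tables of a fixed size has the order of the diameter squared; see \cite[Section~2]{DS}, and see \cite{DSC,Vir} for related walks on convex sets of lattice points. Windisch \cite{Win} showed that walks with unit steps cannot mix in time polynomial in the logarithm of the size of the fiber. Stanley and Windisch \cite{SW} showed that heat-bath walks, which use arbitrary multiples of the moves, are expanders under additional hypotheses on the moves and the fibers.

Bounds of the second kind concern growing two-way tables. The heat-bath walk mixes in time polynomial in the number of columns and the logarithm of the sample size if there are two rows \cite{DG} or any fixed number of rows \cite{CDGJM}. The latter result relies on work of Morris and Sinclair \cite{MS} on knapsack solutions. Recently, Fu, Qin and Wang \cite{FQW} proved rapid mixing for binary two-way tables of any size, and the preprints \cite{OA} give polynomial-time sampling and approximate counting algorithms for arbitrary two-way tables. Much less is known for the models that make Markov bases necessary. For instance, a minimal Markov basis for $3\times3\times K$ tables with fixed line sums has been known since \cite{AT03}, but we are not aware of a polynomial bound on its mixing time that holds for all fibers.

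\subsection{Our results}

Our main result applies to every matrix with short circuits. The walks are defined in Section~\ref{sec: walks}.

\begin{theorem*}[Theorem~\ref{thm: main} and Remark~\ref{rmk: circuits}]
For every $k$ there is a constant $c$ with the following property. Let $A$ be a matrix with $n$ columns whose circuits have $1$-norm at most $k$. Let $M$ be any minimal Markov basis and $\MF$ any fiber of $A$ with at least two points.
\begin{enumerate}
\item For the uniform distribution, the heat-bath walk has $\tmix\le n^c$.
\item For the uniform distribution, the Metropolis walk has
\[ n^{-c}\diam(\MF)^2\le \tmix\le n^c\diam(\MF)^2 .\]
\item For the hypergeometric distribution, the Metropolis walk has $\tmix\le (nN)^c$, where $N$ is the largest $1$-norm of a point of $\MF$.
\end{enumerate}
\end{theorem*}

The bound in (1) does not depend on the fiber at all. Every fixed matrix satisfies the hypothesis. So (1) removes the additional hypotheses of \cite{SW} for fibers of a matrix, and (2) establishes the diameter-squared law for every Markov basis. More importantly, the hypothesis holds uniformly for many families of models of growing dimension.

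\begin{corollary*}[Corollary~\ref{cor: models}]
The three bounds hold for every hierarchical model in which all variables but one have a fixed number of levels. In particular, they hold for $I\times J\times K$ tables with fixed line sums, with $c$ depending only on $I$ and $J$. They also hold for Poisson and logistic regression with a bounded number of bounded integer covariates.
\end{corollary*}

One cannot expect to let two of $I,J,K$ grow, since De Loera and Onn \cite{DO} showed that every bounded integer program is a fiber of $I\times J\times3$ tables.

The theorem is deduced from a Poincar\'e inequality for the Graver basis, which allows arbitrary log-concave weights on the cells.

\begin{theorem*}[Theorem~\ref{thm: poincare} and Corollary~\ref{cor: graver mixing}]
For $A$ as above, the heat-bath walk of the Graver basis has relaxation time at most $n^c$ for every log-concave product distribution on every fiber. For the hypergeometric distribution it has $\tmix\le n^c\log(2N)$.
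\end{theorem*}

When the cells may be bounded, no hypothesis on the matrix is needed: for short moves, connectivity already implies rapid mixing.

\begin{corollary*}[Corollary~\ref{cor: bounded}]
If a set of moves of bounded $1$-norm connects all cell-bounded fibers of $A$, then its heat-bath walk mixes to the uniform distribution on each of them in time polynomial in $n$.
\end{corollary*}

Distance reduction plays no part in these results, and it cannot replace their hypothesis.

\begin{theorem*}[Theorem~\ref{thm: slow}]
There are complete intersection monomial curves in $\mathbb A^n$ with a distance-reducing minimal Markov basis and a fiber of diameter $O(n\log n)$ on which both walks have mixing time $2^{\Omega(n)}$. Exponentially slow mixing also occurs for distance-reducing minimal Markov bases whose moves have $1$-norm three. Moreover, the exponent $c$ above must grow at least linearly with $k$.
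\end{theorem*}

The exponents given by our proofs are very large, and we make no attempt to optimise them. Two-way tables with both dimensions growing have long circuits, so our results do not include those of \cite{FQW,OA}.

\subsection{Paper outline}
Section~\ref{sec: prelim} contains the definitions and two results that we need from integer programming. In Section~\ref{sec: paths} we construct our main tool, a random path in a linear section of the cube that is obtained from linear programs with random objectives. In Section~\ref{sec: graver} we use it to prove the Poincar\'e inequality. We pass to arbitrary Markov bases in Section~\ref{sec: markov} and to statistical models in Section~\ref{sec: models}. The slowly mixing examples are in Section~\ref{sec: slow}, and open questions are in Section~\ref{sec: discussion}.

\section{Preliminaries}\label{sec: prelim}

\noindent\textbf{Notation.}
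Let $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A vector $z\in\ZZ^n$ has positive and negative parts $z^+,z^-\in\NN^n$ and $1$-norm $\|z\|$. There are at most $(2n+1)^s$ integer vectors with $\|z\|\le s$. We write $a_1,\dots,a_n$ for the columns of $A\in\ZZ^{d\times n}$ and $\ker(A)$ for its integer kernel. We assume that $\ker(A)\cap\NN^n=\{0\}$, so each \textit{fiber} $\MF(v)=\{x\in\NN^n: Ax=Av\}$ is finite. We ignore state spaces with a single point, so $n\ge2$.

\smallskip
\noindent\textbf{Decompositions.}
Write $y\sqsubseteq z$ if $y^+\le z^+$ and $y^-\le z^-$. The \textit{Graver basis} $G(A)$ is the finite set of $\sqsubseteq$-minimal nonzero elements of $\ker(A)$. Each $z\in\ker(A)$ has a \textit{conformal decomposition} $z=\sum_{y\in G(A)}\lambda_y y$, where $\lambda_y\in\NN$ and $y\sqsubseteq z$ whenever $\lambda_y>0$. Every partial sum $e$ of such a decomposition satisfies $e\sqsubseteq z$. A \textit{circuit} is a nonzero element of $\ker(A)$ with minimal support and coprime entries, and every circuit lies in $G(A)$. These facts hold for all integer matrices; see \cite{Stu}.

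\smallskip
\noindent\textbf{Markov bases.}
All sets of moves $M\subseteq\ker(A)\setminus\{0\}$ are finite and closed under negation. Two points of a fiber $\MF$ are adjacent if their difference is in $M$. The set $M$ is a \textit{Markov basis} if all these graphs are connected, and we write $\diam(\MF)$ for the graph diameter. Every minimal Markov basis is contained in $G(A)$. We call $M$ \textit{distance reducing} if for each nonzero $z\in\ker(A)$, possibly after negating $z$, some $b\in M$ satisfies $b^+\le z^+$ and $\|z-b\|<\|z\|$. Such a set is a Markov basis \cite{AT05,CK}.

\smallskip
\noindent\textbf{Tree-depth.}
A matrix has \textit{dual tree-depth} at most $h$ if its rows can be arranged as the nodes of a rooted forest so that each root-to-leaf path has at most $h$ nodes and the support of each column lies in one such path. The next two theorems hold for all integer matrices.

\begin{theorem}[{\cite[Theorems~4 and~5]{BKKPS}}]\label{thm: BKKPS}
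Suppose that $\ker(A)\ne\{0\}$ and that every circuit of $A$ has $1$-norm at most $k$. Then the $1$-norms of the elements of $G(A)$ are bounded in terms of $k$. Moreover, $A$ is row-equivalent to a rational matrix of dual tree-depth at most $k^2$ whose numerators and denominators are bounded in terms of $k$.
\end{theorem}

\begin{theorem}[{\cite{KPW}}]\label{thm: KPW}
If an integer matrix has dual tree-depth at most $h$ and entries of absolute value at most $\Delta$, then each element of its Graver basis has $1$-norm at most $(2\Delta+1)^{2^h-1}$.
\end{theorem}

\subsection{Random walks on fibers}\label{sec: walks}

A function $w\colon\NN\to\RR_{\ge0}$ is \textit{log-concave} if its support is an interval on which $\log w$ is concave. A \textit{log-concave product distribution} on a fiber $\MF$ is a probability distribution $\pi(x)\propto\prod_i w_i(x_i)$ with each $w_i$ log-concave. We write $\Omega$ for its support and set $\pi=0$ outside $\Omega$. Examples are the uniform distribution on $\MF$, the uniform distribution on the part of $\MF$ inside a box, and the \textit{hypergeometric distribution} $\pi(x)\propto\prod_i 1/x_i!$ used in exact tests.

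\begin{lemma}\label{lem: exchange}
Let $x,y\in\Omega$ and $e\in\ker(A)$ with $e\sqsubseteq y-x$. Then
\[ \pi(x+e)\,\pi(y-e)\ge\pi(x)\,\pi(y). \]
\end{lemma}

\begin{proof}
For each $i$, the numbers $x_i+e_i$ and $y_i-e_i$ lie between $x_i$ and $y_i$ and have sum $x_i+y_i$. Now use the concavity of $\log w_i$.
\end{proof}

For nonzero $z\in\ker(A)$, the \textit{$z$-line} through $x$ is $(x+\ZZ z)\cap\Omega$. For $f\colon\Omega\to\RR$, let $E_zf(x)$ be the $\pi$-average of $f$ on this line. We define
\[
\MD_z(f)=\sum_x\pi(x)\big(f(x)-E_zf(x)\big)^2,\quad
\ME_z(f)=\sum_x\min\{\pi(x),\pi(x+z)\}\big(f(x+z)-f(x)\big)^2 .
\]

\begin{definition}[\cite{DS}]
Let $M$ be a set of moves. At $x\in\Omega$, both of the following walks choose $b\in M$ uniformly. The \textit{heat-bath walk} then moves to a point of the $b$-line through $x$, chosen with probability proportional to $\pi$. The (lazy) \textit{Metropolis walk} moves to $x+b$ with probability $\frac12\min\{1,\pi(x+b)/\pi(x)\}$, and otherwise stays at $x$.
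\end{definition}

Both transition matrices are reversible for $\pi$ and have eigenvalues in $[0,1]$. Their Dirichlet forms are $\frac1{|M|}\sum_{b\in M}\MD_b(f)$ and $\frac1{4|M|}\sum_{b\in M}\ME_b(f)$, respectively. The \textit{relaxation time} $\trel$ is the largest ratio of $\Var_\pi(f)$ to the Dirichlet form. The \textit{mixing time} $\tmix$ is the first time at which the total variation distance to $\pi$ is at most $1/4$ from every starting point. See \cite{LP} for background.

\begin{lemma}\label{lem: warm}
Suppose that, from every starting point, the law of the walk at time $T$ dominates a measure $\nu$ of mass at least $7/8$ with $\sum_x\nu(x)^2/\pi(x)\le W$. The last inequality holds, for example, if $\nu\le W\pi$. Then $\tmix\le T+\lceil\trel\log(4\sqrt W)\rceil$.
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix and $a$ the mass of $\nu$. By the spectral decomposition and Cauchy--Schwarz, $\sum_x|\nu P^t(x)-a\pi(x)|\le\sqrt We^{-t/\trel}$. So the total variation distance at time $T+t$ is at most $(1-a)+\frac12\sqrt We^{-t/\trel}$.
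\end{proof}

\section{Random paths in sections of the cube}\label{sec: paths}

To pass from $x$ to $y=x+z$ we would like to change a few coordinates at a time. We must stay in the fiber, and the set of coordinates already changed should reveal almost nothing about $z$. In this section we solve a real relaxation of this problem. For $z\in\ker(A)$, define the polytope
\[
P_z=\Big\{u\in[0,1]^n:\ \sum_i u_iz_ia_i=0\Big\}.
\]
The vectors $\mathbf 0$ and $\mathbf 1$ are vertices of $P_z$.

\begin{definition}
A \textit{pattern} on a finite set $I$ is a word $p\in\{0,1,*\}^I$. Its \textit{face} is $[p]=\{u\in[0,1]^I: u_i=p_i\text{ whenever }p_i\ne *\}$.
\end{definition}

\begin{theorem}\label{thm: paths}
Let $A$ have dual tree-depth at most $h$, and put $r=(h+1)^{h+1}$ and $K=(2n)^{5r}$. There is a non-negative function $\rho$ on the patterns on $[n]$ with at most $r$ stars, with $\sum_q\rho(q)\le K$, such that the following holds. For each $z\in\ker(A)$ there is a random sequence of distinct patterns $q_1,\dots,q_L$, each with at most $r$ stars, for which:
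\begin{enumerate}
\item $L\le K$, and there are vertices $\mathbf 0=u^0,u^1,\dots,u^L=\mathbf 1$ of $P_z$ with $u^{j-1},u^j\in[q_j]$ for all $j\in[L]$;
\item each pattern $q$ occurs in the sequence with probability at most $\rho(q)$.
\end{enumerate}
\end{theorem}

The essential point is that $\rho$ does not depend on $z$. We first treat a bounded number of equations. The next lemma plays the role of the balanced almost uniform permutations of Morris and Sinclair \cite{MS}. Its construction is different, and it gives exact rather than approximate balance, which allows us to iterate it along a tree. Sampling by optimising a randomly perturbed objective is a familiar idea in other settings; see, for example, \cite{PY}.

\begin{lemma}\label{lem: one level}
Let $m,h\ge1$. There is a non-negative function $\rho$ on the patterns on $[m]$ with at most $h+1$ stars, with $\sum_p\rho(p)\le(2m)^{2h+3}$, such that the following holds. For any vectors $v_1,\dots,v_m$ spanning a real space of dimension at most $h$, there is a random set $\MP$ of at most $m^{h+1}$ such patterns for which:
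\begin{enumerate}
\item[(a)] almost surely there is a continuous map $u\colon[0,1]\to\bigcup_{p\in\MP}[p]$ such that, for all $\alpha$,
\begin{equation}\label{eqn: balance}
\sum_i u_i(\alpha)=\alpha m\quad\text{and}\quad\sum_i u_i(\alpha)v_i=\alpha\sum_i v_i;
\end{equation}
\item[(b)] $\Pr(p\in\MP)\le\rho(p)$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_\alpha\subseteq[0,1]^m$ be the polytope cut out by \eqref{eqn: balance}. It contains $(\alpha,\dots,\alpha)$. Put $\hat v_i=(1,v_i)$, and call $B\subseteq[m]$ a \textit{basis} if $(\hat v_j)_{j\in B}$ is a basis of the span of all the $\hat v_i$. Then $1\le|B|\le h+1$.

Let $\xi_1,\dots,\xi_m$ be independent random variables with the logistic distribution function $\sigma(t)=e^t/(1+e^t)$. For a basis $B$, let $\theta^B$ be the linear form on the span with $\theta^B(\hat v_j)=\xi_j$ for $j\in B$. Almost surely $\xi_i\ne\theta^B(\hat v_i)$ for all $B$ and all $i\notin B$. Define the pattern $p^B$ by
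\[
p^B_i=*\ \text{ if } i\in B,\qquad p^B_i=1\ \text{ if }\xi_i<\theta^B(\hat v_i),\qquad p^B_i=0\ \text{ if }\xi_i>\theta^B(\hat v_i).
\]
Let $\MP$ be the set of those $p^B$ whose face meets $Q_\alpha$ for some $\alpha$. Clearly $|\MP|\le m^{h+1}$.

\medskip\noindent\textbf{Part (a).} Consider the linear program that minimises $\sum_i\xi_iu_i$ over $Q_\alpha$. Its dual maximises
\[
\alpha\sum_i\theta(\hat v_i)+\sum_i\min\{0,\ \xi_i-\theta(\hat v_i)\}
\]
over the linear forms $\theta$ on the span. This function is affine on each cell of the arrangement of hyperplanes $\theta(\hat v_i)=\xi_i$, and these cells contain no lines. So the maximum is attained at a vertex $\theta^B$ of the arrangement. By complementary slackness, every minimiser lies in $[p^B]$. Since $B$ is a basis, $Q_\alpha\cap[p^B]$ has at most one point. So there is a unique minimiser $u(\alpha)$.

Conversely, complementary slackness shows that, for any basis $B$, a point of $Q_\alpha\cap[p^B]$ is a minimiser. Hence the graph of $u$ is the union over $B$ of the compact sets $\{(\alpha,u):u\in Q_\alpha\cap[p^B]\}$. Therefore $u$ is continuous.

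\medskip\noindent\textbf{Part (b).} Fix a pattern $p$ with stars on $B$, ones on $U$ and zeros on $V$. Then $\Pr(p\in\MP)=0$ unless $B$ is a basis and there are $\alpha\in[0,1]$ and $u\in Q_\alpha\cap[p]$. These conditions do not involve $\xi$, so we fix such $\alpha$ and $u$. Put
\[
\varphi(t,s)=\sigma(t)^s(1-\sigma(t))^{1-s}=\frac{e^{st}}{1+e^t}
\quad\text{and}\quad
\omega=\alpha^\alpha(1-\alpha)^{1-\alpha},
\]
with $0^0=1$. Then $\omega\ge1/2$ and $\varphi(t,\alpha)\le\omega$ for all $t$.

Condition on $(\xi_j)_{j\in B}$ and write $\theta_i=\theta^B(\hat v_i)$. By \eqref{eqn: balance} we have $\sum_iu_i\theta_i=\alpha\sum_i\theta_i$. So the conditional probability that $p^B=p$ is
\[
\prod_{i\notin B}\varphi(\theta_i,u_i)
=\prod_{i\notin B}\varphi(\theta_i,\alpha)\prod_{j\in B}e^{(\alpha-u_j)\xi_j}
\le\omega^{m-|B|}\prod_{j\in B}e^{(\alpha-u_j)\xi_j}.
\]
Since $\alpha$ is the mean of $u_1,\dots,u_m\in[0,1]$, the number $\beta=\alpha-u_j$ satisfies $|\beta|\le1-1/m$. Hence
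\[
\EE\, e^{\beta\xi_j}=\int_0^1\Big(\frac s{1-s}\Big)^{\beta}ds\le\frac1{1-|\beta|}\le m .
\]
We also have $\alpha m\ge|U|$ and $(1-\alpha)m\ge|V|$, so $\omega^m\le\alpha^{|U|}(1-\alpha)^{|V|}\le\binom{|U|+|V|}{|U|}^{-1}$. Therefore
\[
\Pr(p\in\MP)\le\rho(p):=(2m)^{h+1}\binom{|U|+|V|}{|U|}^{-1}.
\]
We use this formula for all patterns with between $1$ and $h+1$ stars, and we set $\rho(p)=0$ if $p$ has no star. There are at most $m^{h+1}$ choices for $B$. For each of them, the reciprocal binomial coefficients sum to $m-|B|+1\le m$. So $\sum_p\rho(p)\le(2m)^{2h+3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: paths}]
Discard the zero rows of $A$ and take a forest as in the definition of dual tree-depth. Form a tree by adding a root above the forest and attaching, for each $i\in[n]$, a leaf $i$ to the lowest row in the support of $a_i$. Every row has one of these leaves below it, so each node has at most $n$ children.

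For a node $t$, let $I_t\subseteq[n]$ be the set of leaves at or below $t$, and let $v_t=\sum_{i\in I_t}z_ia_i$. A row at or below $t$ is supported inside $I_t$, so $v_t$ vanishes in this row because $Az=0$. A row incomparable with $t$ is supported outside $I_t$. So $v_t$ is supported on the rows strictly above $t$. In particular, the vectors $v_s$ of the children $s$ of a node $t$ span a space of dimension at most $h$. We apply Lemma~\ref{lem: one level} to these vectors, independently for each non-leaf node $t$, and obtain $\MP^t$, $u^t$ and $\rho^t$.

Given $\alpha\in[0,1]$, assign a value $\alpha_t$ to each node from the top down. The root has value $\alpha$, and the values of the children of $t$ are the coordinates of $u^t(\alpha_t)$. By \eqref{eqn: balance}, we have $\sum_s\alpha_sv_s=\alpha_tv_t$, where $s$ runs over the children of $t$. Moreover, if $\alpha_t\in\{0,1\}$, then all nodes below $t$ have the value $\alpha_t$. Since $v_{\mathrm{root}}=0$, the values at the leaves trace a continuous curve in $P_z$ from $\mathbf 0$ to $\mathbf 1$.

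Next we define a set $\MQ_t$ of patterns on $I_t$, from the bottom up. For a leaf, $\MQ_t=\{*\}$. Otherwise, an element of $\MQ_t$ is obtained from some $p\in\MP^t$ as follows. For each child $s$, replace $p_s\in\{0,1\}$ by the constant word on $I_s$, and replace $p_s=*$ by some $q_s\in\MQ_s$. The curve is covered by the faces of the patterns in $\MQ_{\mathrm{root}}$.

Put $\rho_t(*)=1$ for a leaf. Otherwise, let $\rho_t(q)$ be the sum of $\rho^t(p)\prod_{s:\,p_s=*}\rho_s(q_s)$ over all ways to obtain $q$ by such a substitution. This function does not depend on $z$. By independence and the union bound, $\Pr(q\in\MQ_t)\le\rho_t(q)$.

Define $K_0=1$ and $K_j=(2n)^{2h+3}K_{j-1}^{h+1}$. Suppose that all leaves below $t$ are within distance $j$ of $t$. By induction, $\rho_t$ is supported on patterns with at most $(h+1)^j$ stars, and both $|\MQ_t|$ and $\sum_q\rho_t(q)$ are at most $K_j$. For the root we may take $j=h+1$, and $K_{h+1}\le(2n)^{(2h+3)r/h}\le K$. We set $\rho=\rho_{\mathrm{root}}$.

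The curve is connected and is covered by finitely many closed faces. So there are distinct $q_1,\dots,q_L\in\MQ_{\mathrm{root}}$ with $\mathbf 0\in[q_1]$ and $\mathbf 1\in[q_L]$ such that $P_z\cap[q_j]\cap[q_{j+1}]\neq\emptyset$ for all $j<L$. This intersection is a face of $P_z$, and we let $u^j$ be one of its vertices.
\end{proof}

\section{The Graver basis}\label{sec: graver}

In this section we prove the Poincar\'e inequality. Here and in Section~\ref{sec: markov}, we fix an integer $g$ such that $\|z\|\le g$ for all $z\in G(A)$, and we write $\Gamma=|G(A)|\le(2n+1)^g$. The letter $c$ denotes a constant that depends only on $g$ and may change from one occurrence to the next. Since $n\ge2$, constant factors are absorbed by $n^c$.

\begin{theorem}\label{thm: poincare}
For every log-concave product distribution $\pi$ on a fiber of $A$ and every $f\colon\Omega\to\RR$,
\[
\Var_\pi(f)\le n^c\sum_{z\in G(A)}\MD_z(f).
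\]
\end{theorem}

For $B\subseteq[n]$, let $E_Bf$ be the conditional expectation of $f$ given the coordinates outside $B$, and let $\MD_B(f)=\EE_\pi(f-E_Bf)^2$.

\begin{proof}
By Proposition~\ref{prop: blocks}, we have $\Var_\pi(f)\le n^c\sum_{|B|\le k}\MD_B(f)$, where $k$ depends only on $g$. Fix $B$ with $|B|\le k$. Given the coordinates outside $B$, the remaining ones have a log-concave product distribution on a fiber of the submatrix $A_B$. The Graver basis of $A_B$ consists of the elements of $G(A)$ supported in $B$. It is a set of vectors of norm at most $g$ in dimension at most $k$, so it belongs to a finite list that depends only on $g$. We apply Proposition~\ref{prop: fixed} to each conditional distribution and average. This gives $\MD_B(f)\le c\sum_{z\in G(A)}\MD_z(f)$. There are at most $(n+1)^k$ sets $B$, so the result follows.
\end{proof}

Both propositions use the encoding of Jerrum and Sinclair \cite{JS}, in which a point $x+e$ on a path from $x$ to $y$ is paired with the complementary point $y-e$. Both start from the identity
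\begin{equation}\label{eqn: variance}
\Var_\pi(f)=\frac12\sum_{x,y\in\Omega}\pi(x)\pi(y)\big(f(x)-f(y)\big)^2.
\end{equation}

\begin{proposition}\label{prop: fixed}
There is a constant $C$, depending only on the set $G(A)$, such that $\Var_\pi(f)\le C\sum_{z\in G(A)}\MD_z(f)$ for all log-concave product distributions $\pi$ and all $f$.
\end{proposition}

\begin{proof}
Write $G(A)=\{z_1,\dots,z_\Gamma\}$. Choose an integer $\Lambda\ge1$ such that every linearly dependent subset of $G(A)$ satisfies a nonzero integer relation with coefficients of absolute value at most $\Lambda$.

For $x,y\in\Omega$, let $y-x=\sum_j\lambda_jz_j$ be the conformal decomposition for which $\lambda$ is lexicographically largest. The vectors $z_j$ with $\lambda_j\ge\Lambda$ are linearly independent. Indeed, a relation $\mu$ among them, as above, would give two conformal decompositions $\lambda\pm\mu$, one of which is lexicographically larger than $\lambda$.

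For $0\le t\le\Gamma$, put $x^t=x+\sum_{j\le t}\lambda_jz_j$ and $y^t=y-\sum_{j\le t}\lambda_jz_j$. Then
\[
y^t-x^t=\sum_{j>t}\lambda_jz_j-\sum_{j\le t}\lambda_jz_j .
\]
By linear independence, the pair $(x^t,y^t)$ and the numbers $\min\{\lambda_j,\Lambda\}$ determine $\lambda$, and hence $x$ and $y$. So for each $t$ the map $(x,y)\mapsto(x^t,y^t)$ is at most $(\Lambda+1)^\Gamma$-to-one. By Lemma~\ref{lem: exchange}, any $\psi\colon\Omega\to\RR_{\ge0}$ satisfies
\[
\sum_{x,y}\pi(x)\pi(y)\psi(x^t)\le(\Lambda+1)^\Gamma\,\EE_\pi\psi .
\]
Let $\psi_t=(f-E_{z_t}f)^2$. The points $x^{t-1}$ and $x^t$ lie on the same $z_t$-line, so Cauchy--Schwarz gives
\[
(f(x)-f(y))^2\le2\Gamma\sum_{t=1}^\Gamma\big(\psi_t(x^{t-1})+\psi_t(x^t)\big).
\]
By \eqref{eqn: variance}, we may take $C=2\Gamma(\Lambda+1)^\Gamma$.
\end{proof}

\begin{proposition}\label{prop: blocks}
There is an integer $k$, depending only on $g$, such that $\Var_\pi(f)\le n^c\sum_{|B|\le k}\MD_B(f)$ for all log-concave product distributions $\pi$ and all $f$.
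\end{proposition}

\begin{proof}
The statement depends only on $\ker(A)$. By Theorem~\ref{thm: BKKPS}, after clearing denominators, we may assume that $A$ has dual tree-depth at most $h$ and entries of absolute value at most $\Delta$, where $h,\Delta\ge1$ depend only on $g$. Let $r$, $K$ and $\rho$ be as in Theorem~\ref{thm: paths}. Put
\[
s=rh\Delta\,(2\Delta+1)^{2^h-1},\qquad k=r+2s,\qquad \psi=\sum_{|B|\le k}(f-E_Bf)^2 .
\]
If $x,x'\in\Omega$ differ in at most $k$ coordinates, then $(f(x)-f(x'))^2\le2\psi(x)+2\psi(x')$.

Let $z\in\ker(A)$ and let $u$ be a vertex of $P_z$ with at most $r$ fractional coordinates. Let $\bar e=\bar e(z,u)$ be obtained from $(u_1z_1,\dots,u_nz_n)$ by rounding each entry towards zero. Then $\bar e\sqsubseteq z$.

\medskip\noindent\textbf{Claim 1.} There is $e=e(z,u)\in\ker(A)$ with $e\sqsubseteq z$ and $\|\bar e-e\|\le s$, such that $e=\bar e$ whenever $A\bar e=0$.

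\begin{proof}
Each column of $A$ has norm at most $h\Delta$, so $\|A\bar e\|\le rh\Delta$. The vector $(\bar e,-A\bar e)$ lies in the kernel of $[A\mid I_d]$, which also has dual tree-depth at most $h$. Write it as a conformal sum of Graver elements of this matrix, with repetitions. At most $rh\Delta$ summands are nonzero in the last $d$ coordinates. Deleting them leaves a vector $(e,0)$, and $\|\bar e-e\|\le s$ by Theorem~\ref{thm: KPW}.
\end{proof}

For a pattern $q$ with at most $r$ stars, let $V(z,q)$ be the set of vertices of $P_z$ that lie in $[q]$.

\medskip\noindent\textbf{Claim 2.} For each such $q$,
\[
\sum_{x,y\in\Omega}\pi(x)\pi(y)\sum_{u\in V(y-x,\,q)}\psi\big(x+e(y-x,u)\big)\le3^r(2n+1)^s\,\EE_\pi\psi .
\]

\begin{proof}
By Lemma~\ref{lem: exchange}, it is enough to show that the map $(x,y,u)\mapsto(x+e,y-e)$ is at most $3^r(2n+1)^s$-to-one. Suppose that, besides $(x+e,y-e)$, we are told the vector $\bar e-e$ and, for each star $i$ of $q$, whether $u_i$ is zero, one or fractional. Then we know $x+\bar e$ and $y-\bar e$. Their $i$th coordinates are $(x_i,y_i)$ if $u_i=0$, and $(y_i,x_i)$ if $u_i=1$. So we know $x$ and $y$ outside the set $J$ of fractional coordinates.

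Since $u$ is a vertex of $P_{y-x}$, the vectors $(y_i-x_i)a_i$ with $i\in J$ are linearly independent. In particular, so are the columns $a_i$ with $i\in J$. The equations of the fiber therefore determine $x$ and $y$ on $J$. The equations of $P_{y-x}$ then determine $u$.
\end{proof}

Now fix $x,y\in\Omega$ and apply Theorem~\ref{thm: paths} to $z=y-x$. The points $x^j=x+e(z,u^j)$ lie in $\Omega$, with $x^0=x$ and $x^L=y$. The vertices $u^{j-1}$ and $u^j$ agree outside the stars of $q_j$. So, by Claim~1, the points $x^{j-1}$ and $x^j$ differ in at most $k$ coordinates. Hence
\[
(f(x)-f(y))^2\le2K\sum_{j=1}^L\big(\psi(x^{j-1})+\psi(x^j)\big)\le4K\sum_{j=1}^L\ \sum_{u\in V(z,q_j)}\psi\big(x+e(z,u)\big).
\]
The patterns $q_j$ are distinct, so taking the expectation over the random sequence gives
\[
(f(x)-f(y))^2\le4K\sum_q\rho(q)\sum_{u\in V(z,q)}\psi\big(x+e(z,u)\big).
\]
Since $\rho$ does not depend on $x$ and $y$, Claim~2 and \eqref{eqn: variance} give $\Var_\pi(f)\le2K^23^r(2n+1)^s\,\EE_\pi\psi$, as required.
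\end{proof}

To bound the mixing time we use the progress made by a best Graver step, which is a standard argument in convex integer minimisation \cite{HOW}. Write $\pi_{\min}$ and $\pi_{\max}$ for the extreme values of $\pi$ on $\Omega$, and let $N=\max_{x\in\MF}\|x\|$. For the hypergeometric distribution,
\begin{equation}\label{eqn: pimin}
|\Omega|\le(N+1)^n\quad\text{and}\quad1/\pi_{\min}\le(N+1)^nN!\,.
\end{equation}

\begin{corollary}\label{cor: graver mixing}
For every log-concave product distribution, the heat-bath walk of $G(A)$ satisfies
\[
\trel\le n^c\quad\text{and}\quad\tmix\le n^c\big(\log|\Omega|+\log(1+\log\pi_{\min}^{-1})\big).
\]
For the hypergeometric distribution, $\tmix\le n^c\log(2N)$.
\end{corollary}

\begin{proof}
The first bound follows from Theorem~\ref{thm: poincare}. Let $\Phi(x)=\log(\pi_{\max}/\pi(x))$, let $y$ be a point with $\Phi(y)=0$, and let $y-x=\sum_z\lambda_zz$ be a conformal decomposition. Repeated use of Lemma~\ref{lem: exchange} gives $\prod_z\big(\pi(x+\lambda_zz)/\pi(x)\big)\ge\pi(y)/\pi(x)$. So, for some $z\in G(A)$, the minimum of $\Phi$ on the $z$-line through $x$ is at most $(1-1/\Gamma)\Phi(x)$.

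On any line, the $\pi$-average of $\Phi$ exceeds its minimum by at most the entropy of the conditional distribution, which is at most $\log|\Omega|$. So one step from $x$ leads to a point $X$ with
\[ \EE\,\Phi(X)\le(1-\Gamma^{-2})\Phi(x)+\log|\Omega|. \]
After $T=\lceil\Gamma^2\log(1+\log\pi_{\min}^{-1})\rceil$ steps, the expectation of $\Phi$ is at most $a=1+\Gamma^2\log|\Omega|$. By Markov's inequality, the restriction of the law at time $T$ to $\{\Phi\le8a\}$ satisfies the hypothesis of Lemma~\ref{lem: warm} with $W=e^{8a}|\Omega|$. This proves the second bound, and the last one follows from \eqref{eqn: pimin}.
\end{proof}

\section{Arbitrary Markov bases}\label{sec: markov}

In this section $M$ is any Markov basis whose moves also have $1$-norm at most $g$. We fix a fiber $\MF$ and keep the notation $N=\max_{x\in\MF}\|x\|$.

\begin{theorem}\label{thm: main}
The walks of $M$ on $\MF$ satisfy the following bounds.
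\begin{enumerate}
\item For the uniform distribution, the heat-bath walk has $\tmix\le n^c$.
\item For the uniform distribution, the Metropolis walk has $n^{-c}\diam(\MF)^2\le\tmix\le n^c\diam(\MF)^2$.
\item For the hypergeometric distribution, the Metropolis walk has $\tmix\le(nN)^c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{prop: heat gap} and~\ref{prop: burn in} and Lemma~\ref{lem: warm}. Part (2) is Proposition~\ref{prop: diam squared}. Part (3) follows from Proposition~\ref{prop: metropolis gap}, the bound \eqref{eqn: pimin}, and Lemma~\ref{lem: warm} with $T=0$ and $W=1/\pi_{\min}$.
\end{proof}

\begin{remark}\label{rmk: circuits}
Suppose that the circuits of $A$ have norm at most $k$. By Theorem~\ref{thm: BKKPS}, we may take $g$ to depend only on $k$ whenever $M\subseteq G(A)$. This includes every minimal Markov basis.
\end{remark}

We replace each multiple of a Graver move by a dilated path of moves from $M$, as in the diameter bound of Stanley and Windisch \cite{SW}. Put $\ell=(n+1)^{g^2}$.

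\begin{lemma}\label{lem: path}
For each $z\in G(A)$ there is a path $z^-=v_0,v_1,\dots,v_m=z^+$ of nonzero points of $\NN^n$ with $m\le\ell$, $\|v_j\|\le g^2$ and $v_j-v_{j-1}\in M$.
\end{lemma}

\begin{proof}
Let $v\in\MF(z^-)$ and write $v-z^-$ as a conformal sum of Graver elements, with repetitions. Each summand has a nonzero negative part, and these parts sum to at most $z^-$. So there are at most $\|z^-\|\le g-1$ summands, and $\|v\|\le g^2$. Also $v\neq0$, since $z^-\notin\ker(A)$. Hence $\MF(z^-)$ has at most $\ell$ points, and we take a shortest path in it.
\end{proof}

We fix such a path for each $z\in G(A)$. If $x$ and $x+\lambda z$ lie in $\MF$ with $\lambda\ge1$, then $x\ge\lambda z^-$. So the points $x+\lambda(v_j-z^-)$ lie in $\MF$ and lead from $x$ to $x+\lambda z$. We call this sequence the \textit{dilated path}.

\subsection{The heat-bath walk}
Throughout this subsection $\pi$ is uniform on $\MF$.

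\begin{proposition}\label{prop: heat gap}
The heat-bath walk of $M$ has $\trel\le n^c$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm: poincare}, it suffices to show that $\MD_z(f)\le n^c\sum_{b\in M}\MD_b(f)$ for $z\in G(A)$. The number of points on the $z$-line through $x$ is
\[
L(x)=1+\max\{t\in\NN:x\ge tz^-\}+\max\{t\in\NN:x\ge tz^+\}.
\]
The quantity $|\MF|\,\MD_z(f)$ is the sum of $(f(x+\lambda z)-f(x))^2/L(x)$ over all pairs $(x,\lambda)$ with $\lambda\ge1$ and $x,x+\lambda z\in\MF$. Call a pair \textit{short} if $\lambda\le L(x)/2$. Cutting at $x+\lfloor\lambda/2\rfloor z$ splits each pair into at most two short pairs, and each short pair arises at most four times. So
\begin{equation}\label{eqn: short}
|\MF|\,\MD_z(f)\le8\sum_{(x,\lambda)\text{ short}}\frac{(f(x+\lambda z)-f(x))^2}{L(x)}.
\end{equation}

Let $(x,\lambda)$ be short and put $x^j=x+\lambda(v_j-z^-)$. Since $x-\lambda z^-\le x^j\le x+\lambda g^2\mathbf 1$, we have
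\[
\lambda\le L(x)-\lambda\le L(x^j)\le L(x)+2\lambda g^2\le(1+g^2)L(x).
\]
For a fixed index $j$, the point $x^j$ and the number $\lambda$ determine $x$. So the weights $1/L(x)$ of the short pairs with a given $x^j$ sum to at most $1+g^2$. With $\psi_j=(f-E_{v_j-v_{j-1}}f)^2$, we have
\[
(f(x+\lambda z)-f(x))^2\le2\ell\sum_j\big(\psi_j(x^{j-1})+\psi_j(x^j)\big).
\]
Substituting this in \eqref{eqn: short} gives $\MD_z(f)\le32(1+g^2)\ell^2\sum_{b\in M}\MD_b(f)$.
\end{proof}

The usual passage from $\trel$ to $\tmix$ costs a factor $\log|\MF|$. The next result removes this dependence on the fiber.

\begin{proposition}\label{prop: burn in}
There are $T\le n^c$ and $W\le\exp(n^c)$ such that, from every starting point, the law of the heat-bath walk at time $T$ dominates a measure $\nu\le W\pi$ of mass at least $7/8$.
\end{proposition}

\begin{proof}
Put $\tau=\lceil|M|\log(16(\ell+1)|M|)\rceil$ and $T=(\ell+1)\tau$, and divide the first $T$ steps into $\ell+1$ \textit{rounds} of length $\tau$. A round is \textit{complete} if every move of $M$ is chosen in it. All rounds are complete with probability at least $15/16$.

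Put $\varepsilon=1/(16g(g+1)T)$. Call a step \textit{fair} if the new point $x'$ satisfies $x'_i+1\ge\varepsilon(y_i+1)$ for every $i$ and every point $y$ of the line used. Only the coordinates in the support of the move can violate this. Such a coordinate takes values $a+jd'$ along the line, where $j=0,\dots,m$, $a\ge0$ and $1\le d'\le g$. A violation implies $jd'+1<\varepsilon(md'+1)$. This forces $j<\varepsilon m$ and $1/(m+1)<\varepsilon g$, so it has probability at most $\varepsilon(g+1)$. Hence all $T$ steps are fair with probability at least $15/16$.

Call a trajectory \textit{good} if all rounds are complete and all steps are fair. Let $\nu(y)$ be the probability that the trajectory is good and ends at $y$. Then $\nu$ has mass at least $7/8$. Define
\[
\bar x_i=\max_{x\in\MF}x_i,\qquad H_b=1+\min_{i\in\supp(b)}\bar x_i\quad(b\in M),\qquad\delta=\frac{\varepsilon^Tg^{-2\ell}}{2g\Gamma}.
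\]
If two points of $\MF$ differ by $tb$, then $|t|<H_b$.

\medskip\noindent\textbf{Claim 1.} On a good trajectory, $x_i+1\ge\delta\bar x_i$ for all $i$ at all times from $\ell\tau$ to $T$.

\begin{proof}
Let $x^0$ be the starting point. If $x^0_i\ge\bar x_i/2$, then the claim follows from fairness. Otherwise, choose $y\in\MF$ with $y_i=\bar x_i$ and decompose $y-x^0$ conformally. Some summand $\lambda z$ has $z_i>0$ and $\lambda\ge\bar x_i/(2g\Gamma)$, and we have $x^0\ge\lambda z^-$.

Let $v_0,\dots,v_m$ be the path of $z$, and let $\mu_j(x)$ be the minimum of $x_p+1$ over $p\in\supp(v_j)$. Then $\mu_0(x^0)\ge\lambda$, and a fair step multiplies each $\mu_j$ by at least $\varepsilon$. Suppose that the move $v_j-v_{j-1}$ is chosen at a point $x$, and put $t=\lfloor(\mu_{j-1}(x)-1)/g^2\rfloor$. Then $x\ge tv_{j-1}$, so the line contains the point $x+t(v_j-v_{j-1})\ge tv_j$. If the step is fair, then its outcome $x'$ satisfies
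\[ \mu_j(x')\ge\varepsilon(t+1)\ge\varepsilon g^{-2}\mu_{j-1}(x). \]
For each $j\in[m]$, this move is chosen in round $j$. So $\mu_m(x)\ge\varepsilon^Tg^{-2\ell}\lambda$ from time $\ell\tau$ to time $T$. The claim follows because $i\in\supp(v_m)$.
\end{proof}

List $M$ in order of decreasing $H_b$, and let $S$ be the set of moves that are not in the span of the earlier ones.

\medskip\noindent\textbf{Claim 2.} We have $|\MF|\le(3g^n|M|\Gamma\ell)^n\prod_{b\in S}H_b$.

\begin{proof}
Fix $x\in\MF$. For $y\in\MF$, take a conformal decomposition $y-x=\sum_z\lambda_zz$ and expand each $z$ along its path. The dilated path from $x$ to $x+\lambda_zz$ shows that $\lambda_z<H_b$ for each move $b$ on this path. So $y-x=\sum_{b\in M}t_bb$ with integers $0\le t_b\le\Gamma\ell H_b$.

Each $b'\in M$ is a rational combination of those $b\in S$ with $H_b\ge H_{b'}$. Let $Q$ be a nonzero maximal minor of the matrix with columns $S$. By Cramer's rule, the coefficients of this combination become integers of absolute value at most $g^n$ when multiplied by $Q$. Hence $Q(y-x)=\sum_{b\in S}s_bb$ with integers $|s_b|\le g^n|M|\Gamma\ell H_b$. These integers determine $y$.
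\end{proof}

Condition on the first $\ell$ rounds and on the moves $b_1,\dots,b_\tau$ of a complete last round. The rest of the trajectory is described by its steps $t_jb_j$, where $|t_j|<H_{b_j}$. The $b$-line through $x$ has at least $\min_{i\in\supp(b)}(x_i+1)/g$ points. By Claim~1, this is at least $\delta H_b/(2g)$ in the last round of a good trajectory. So each good continuation has conditional probability at most $\prod_j2g/(\delta H_{b_j})$.

Mark one occurrence of each element of $S$ among $b_1,\dots,b_\tau$. Since $S$ is linearly independent, the endpoint and the unmarked $t_j$ determine the marked ones. Each unmarked $t_j$ has fewer than $2H_{b_j}$ possible values. Therefore
\[
\nu(y)\le(4g/\delta)^\tau\prod_{b\in S}H_b^{-1}\quad\text{for all }y\in\MF.
\]
By Claim~2, we may take $W=(4g/\delta)^\tau(3g^n|M|\Gamma\ell)^n$, and $\log W\le n^c$.
\end{proof}

\subsection{The Metropolis walk}
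Let $R=\max_{x,y\in\MF}\|x-y\|_\infty$. A move changes each coordinate by at most $g$. Conversely, a conformal decomposition joins any two points by at most $nR$ Graver moves. So Lemma~\ref{lem: path} gives
\begin{equation}\label{eqn: diam}
R/g\le\diam(\MF)\le\ell nR .
\end{equation}

\begin{lemma}\label{lem: line}
Let $\pi$ be a log-concave product distribution. If every $z$-line has at most $m+1$ points, then $\MD_z(f)\le m^2\ME_z(f)$.
\end{lemma}

\begin{proof}
Let $\pi_t$ and $f_t$ be the values of $\pi$ and $f$ at the consecutive points of a line, and let $\Pi=\sum_t\pi_t$. By Cauchy--Schwarz, the contribution of the line to $\MD_z(f)$ is
\[
\frac1\Pi\sum_{s<s'}\pi_s\pi_{s'}(f_s-f_{s'})^2\le m\sum_t(f_{t+1}-f_t)^2\min\Big\{\sum_{s\le t}\pi_s,\ \sum_{s>t}\pi_s\Big\}.
\]
The sequence $(\pi_t)$ is log-concave, so the minimum is at most $m\min\{\pi_t,\pi_{t+1}\}$.
\end{proof}

\begin{proposition}\label{prop: metropolis gap}
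The Metropolis walk of $M$ has $\trel\le n^cR^2$ for the uniform distribution, and $\trel\le(nN)^c$ for the hypergeometric distribution.
\end{proposition}

\begin{proof}
Let $z\in G(A)$. For the uniform distribution, Cauchy--Schwarz along the paths $x-z^-+v_j$ gives
\begin{equation}\label{eqn: compare}
\ME_z(f)\le\ell^2\sum_{b\in M}\ME_b(f).
\end{equation}
For the hypergeometric distribution, the weight of each point $x-z^-+v_j$ is between $N^{-g^2}$ and $1$ times $\prod_i1/(x_i-z_i^-)!$. So \eqref{eqn: compare} holds with an extra factor $N^{g^2}$. Now apply Theorem~\ref{thm: poincare} and Lemma~\ref{lem: line} with $m=R\le N$.
\end{proof}

To determine the mixing time, we follow the method of Diaconis and Saloff-Coste \cite{DSC}, which combines volume growth with local Poincar\'e inequalities. The latter come from Theorem~\ref{thm: poincare} applied to boxes.

\begin{proposition}\label{prop: diam squared}
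For the uniform distribution, the Metropolis walk of $M$ has $n^{-c}\diam(\MF)^2\le\tmix\le n^c\diam(\MF)^2$.
\end{proposition}

\begin{proof}
By \eqref{eqn: diam}, we may replace $\diam(\MF)$ by $R$. For an integer $1\le k\le R$, let $V(k)$ be the minimum over $x\in\MF$ of $|\{y\in\MF:\|y-x\|_\infty\le k\}|$. We first show that
\begin{equation}\label{eqn: volume}
V(k)\ge|\MF|\Big(\frac k{4g\Gamma R}\Big)^n .
\end{equation}
Fix $x$ and put $q=\lceil R/k\rceil\le2R/k$. For $y\in\MF$, choose a conformal decomposition $y-x=\sum_z\lambda_zz$ and set $y'=x+\sum_z\lfloor\lambda_z/q\rfloor z$. Then $y'\in\MF$ and $\|y'-x\|_\infty\le k$. The entries of $(y-x)-q(y'-x)$ have absolute value less than $qg\Gamma$. So $y\mapsto y'$ is at most $(2qg\Gamma)^n$-to-one, which proves \eqref{eqn: volume}.

\medskip\noindent\textbf{Upper bound.} Consider the cubes $Q\subseteq\ZZ^n$ with $4nk$ points on each side that contain the $\infty$-ball of radius $k$ around some point of $\MF$. Each of them has $|\MF\cap Q|\ge V(k)$. Each point of $\MF$ lies in at most $(4nk)^n$ of these cubes, and in at least $(4nk-2k)^n\ge\frac12(4nk)^n$ of them.

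Let $f$ be a probability vector on $\MF$. Theorem~\ref{thm: poincare} and Lemma~\ref{lem: line}, applied to the uniform distribution on $\MF\cap Q$, give
\[
\sum_{x\in\MF\cap Q}f(x)^2\le\frac1{V(k)}\sum_{x\in\MF\cap Q}f(x)+n^ck^2\sum_{z\in G(A)}\ \sum_{x,\,x+z\in\MF\cap Q}(f(x+z)-f(x))^2 .
\]
Let $P$ be the transition matrix, which is symmetric, and let $\langle\cdot,\cdot\rangle$ be the standard inner product on $\RR^\MF$. Summing over the cubes and using \eqref{eqn: compare}, we obtain
\[
\langle f,f\rangle\le\frac2{V(k)}+Ck^2\langle f,(I-P)f\rangle\quad\text{with }1\le C\le n^c.
\]

Let $f_t$ be the law at time $t$, let $J_t=\langle f_t,f_t\rangle$, and put $\beta(k)=4(4g\Gamma R/k)^n/|\MF|$. The eigenvalues of $P$ lie in $[0,1]$, so $J_t-J_{t+1}\ge\langle f_t,(I-P)f_t\rangle\ge0$. By \eqref{eqn: volume}, it follows that
\[
J_{t+1}\le\Big(1-\frac1{2Ck^2}\Big)J_t\quad\text{whenever }J_t\ge\beta(k).
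\]
Since $|\MF|\le(2R)^n$, we have $J_0=1\le\beta(1)$. For $k=2,4,8,\dots$ up to $R$, it takes at most $\lceil2Cnk^2\rceil$ steps for $J_t$ to fall from $\beta(k/2)=2^n\beta(k)$ to $\beta(k)$. So $|\MF|J_T\le4(8g\Gamma)^n$ for some $T\le n^cR^2$ that does not depend on the starting point. Lemma~\ref{lem: warm} and Proposition~\ref{prop: metropolis gap} now give $\tmix\le n^cR^2$.

\medskip\noindent\textbf{Lower bound.} We have $\tmix\ge1$ and $\tmix\ge(\trel-1)\log2$, see \cite[Theorem~12.5]{LP}. So it suffices to show that $\trel\ge n^{-c}R^2$ when $R\ge4$. There is a function $\phi(x)=\pm x_i$ whose maximum on $\MF$ exceeds a median $m$ of $\phi$ by at least $R/2$. By \eqref{eqn: volume} with $k=\lfloor R/4\rfloor$,
\[
\pi(\phi\ge m+R/4)\ge(32g\Gamma)^{-n}.
\]
We compare this with the standard concentration bound given by a spectral gap. Put $w=2g\sqrt{\trel}$, let $t\ge m$, and let $f=\min\{\max\{\phi-t,0\},w\}$. The variance of $f$ is at least $\frac12w^2\pi(\phi\ge t+w)$, and its Dirichlet form is at most $g^2\pi(\phi\ge t)$. Hence $\pi(\phi\ge t+w)\le\frac12\pi(\phi\ge t)$. Iterating gives $\lfloor R/(4w)\rfloor\le n\log_2(32g\Gamma)$, so $\trel\ge n^{-c}R^2$.
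\end{proof}

\section{Log-linear models}\label{sec: models}

In this section we apply the results to statistical models. The boundedness of the Graver basis in case (1) below is due to Santos and Sturmfels \cite{SS} and Ho\c{s}ten and Sullivant \cite{HS}.

\begin{corollary}\label{cor: models}
In each of the following families, Corollary~\ref{cor: graver mixing} holds, and Theorem~\ref{thm: main} holds for every minimal Markov basis, with one exponent $c$ for the whole family.
\begin{enumerate}
\item Hierarchical models on $d_1\times\dots\times d_s\times K$ tables, where $d_1,\dots,d_s$ are fixed and $K$ is arbitrary.
\item Poisson and logistic regression with a fixed number $p$ of integer covariates of bounded absolute value, any number of observations, and any number of strata, each with its own intercept.
\end{enumerate}
\end{corollary}

\begin{proof}
The matrices have bounded entries. So, by Theorem~\ref{thm: KPW}, it suffices to bound their dual tree-depth.

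In case (1), the rows are indexed by the cells of the marginal tables. Arrange in a path the rows from the marginals that do not involve the last variable. For each $j\in[K]$, attach below it a path formed by the rows in which the last variable has level $j$. This gives dual tree-depth at most $2^{s+1}d_1\cdots d_s$.

In case (2), arrange the $p$ covariate rows in a path and attach the row of each stratum below it. For logistic regression, each observation has a success cell, a failure cell, and a row that fixes their sum. Attach this row below the row of its stratum. This gives dual tree-depth at most $p+2$.
\end{proof}

A \textit{cell-bounded fiber} is a set $\{x\in\MF:x\le v\}$, where $\MF$ is a fiber and $v\in\NN^n$. This includes binary tables and tables with structural zeros.

\begin{corollary}\label{cor: bounded}
Let $M\subseteq\ker(A)$ be a set of moves of $1$-norm at most $g$ that connects every cell-bounded fiber of $A$. Then the heat-bath walk of $M$ for the uniform distribution on any cell-bounded fiber has $\tmix\le n^c$, where $c$ depends only on $g$.
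\end{corollary}

\begin{proof}
The map $x\mapsto(x,v-x)$ identifies the cell-bounded fibers with the fibers of the Lawrence lifting $A'=\left(\begin{smallmatrix}A&0\\I&I\end{smallmatrix}\right)$. So $M'=\{(b,-b):b\in M\}$ is a Markov basis of $A'$. Every Markov basis of a Lawrence lifting contains its Graver basis \cite[Theorem~7.1]{Stu}. Hence Theorem~\ref{thm: main} applies to $A'$ and $M'$, with $2g$ and $2n$ in place of $g$ and $n$.
\end{proof}

\section{Slowly mixing distance reducing Markov bases}\label{sec: slow}

In this section we show that neither distance reduction nor a bound on the norms of the moves of $M$ can replace the bound on the circuits.

\begin{theorem}\label{thm: slow}
In each case below there are, for infinitely many $n$, a complete intersection $A$ with $n$ columns, a distance-reducing minimal Markov basis $M$, and a fiber $\MF$ with the stated properties. The bounds hold for both walks and the uniform distribution.
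\begin{enumerate}
\item $A\in\ZZ^{1\times n}$ is a monomial curve, $\diam(\MF)=O(n\log n)$, and $\tmix\ge2^{(n-7)/2}$.
\item Every move of $M$ has norm three, and $\tmix\ge2^{n/8-2}$.
\item For any fixed $g=4k$ with $k\ge2$, every element of $G(A)$ has norm at most $g$, and $\tmix\ge\frac14(n/g)^{g/4}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Setup.} Index the coordinates by the nodes of a tree with root $0$, and write $\mathbf e_v$ for the unit vectors. Partition the children of each node into \textit{families}, so that the root has exactly two families $C_1$ and $C_2$. Fix positive integers $q$ and $p_i$ such that $\sum_{i\in C}p_i>q$ for every family $C$. If $C$ has parent $v$, put
\[
b_C=\sum_{i\in C}p_i\mathbf e_i-q\,\mathbf e_v .
\]
Let $M=\{\pm b_C\}$ and assume that $M$ spans a saturated lattice, which is then $\ker(A)$ for some $A$. This is automatic if all $p_i=1$, because the coefficients of a combination of the $b_C$ can then be read off integrally from the leaves upwards. Working downwards from the root, we find a positive vector orthogonal to $M$, so $\ker(A)\cap\NN^n=\{0\}$. Let $\MF=\MF(q\mathbf e_0)$. For $j=1,2$, let $S_j$ be the set of points $q\mathbf e_0+\sum_C\lambda_Cb_C$ of $\MF$ with $\lambda_{C_j}=1$.

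\begin{lemma}\label{lem: splitting}
The set $M$ is a distance-reducing minimal Markov basis and $A$ is a complete intersection. On $\MF$, both walks have $\tmix\ge\frac14\min\{|S_1|,|S_2|\}$.
\end{lemma}

\begin{proof}
Let $z=\sum_C\lambda_Cb_C$ with $\lambda\ne0$ integral, and let $C$ be a lowest family with $\lambda_C\ne0$. After negating $z$, we may assume that $\lambda_C>0$. Then $z_i=\lambda_Cp_i$ for $i\in C$. So $b_C^+\le z^+$ and $\|z-b_C\|\le\|z\|-\sum_{i\in C}p_i+q<\|z\|$. Hence $M$ is distance reducing. The same argument shows that the $b_C$ are linearly independent, so $M$ is minimal and $A$ is a complete intersection.

Let $q\mathbf e_0+\sum_C\lambda_Cb_C$ be a point of $\MF$. Working upwards from the leaves, we see that all $\lambda_C\ge0$, and the root coordinate gives $\lambda_{C_1}+\lambda_{C_2}\le1$. If both of these coefficients vanish, then $\lambda=0$. So $\MF=\{q\mathbf e_0\}\sqcup S_1\sqcup S_2$, and either walk can leave $S_j$ only from the point $q\mathbf e_0+b_{C_j}$. The bottleneck bound \cite[Theorem~7.4]{LP}, applied to the smaller of $S_1$ and $S_2$, completes the proof.
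\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: slow}]
We apply Lemma~\ref{lem: splitting} to three trees.

\medskip\noindent\textbf{Case 1.} Let $q=2$ and let all families be singletons. Give each of the two children of the root $m$ children, so $n=2m+3$. Let the $p_i$ be the first $2m+2$ odd primes, with the two largest at the children of the root.

Put $a_0=\prod_ip_i$, and $a_i=2a_v/p_i$ if $i$ has parent $v$. These are coprime positive integers, and the vector $a$ is orthogonal to $M$. So the signed maximal minors of the matrix with rows $b_C$ are proportional to the entries of $a$. The minor that omits the root is $\pm a_0$, so the minors are coprime. Hence $M$ spans the kernel of the $1\times n$ matrix $A=(a_v)$.

The two largest primes are at least $2m$. So, after applying $b_{C_j}$, we may apply any subset of the $m$ moves below it. This gives $|S_j|\ge2^m$. Every point of $\MF$ is within $1+\frac12\max_ip_i=O(n\log n)$ moves of $2\mathbf e_0$.

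\medskip\noindent\textbf{Case 2.} Let $q=1$ and all $p_i=1$. Take two complete binary trees of depth $t\ge2$, with pairs of siblings as the families, and identify their roots. Then $n=2^{t+2}-3$. In each tree the $2^{t-1}$ lowest moves can be applied independently after all the others, so $|S_j|\ge2^{2^{t-1}}\ge2^{n/8}$.

\medskip\noindent\textbf{Case 3.} Let $q=1$ and all $p_i=1$. Let $|C_1|=|C_2|=k$, and give each child of the root $m$ families of two leaves. Then $n=4km+2k+1$ and $|S_j|=(m+1)^k\ge(n/g)^{g/4}$. Every point of $\MF$ has norm at most $2k$.

It remains to bound the norm of $z=\sum_C\lambda_Cb_C\in G(A)$. We have
\[
z_0+\lambda_{C_1}+\lambda_{C_2}=0\quad\text{and}\quad z_v+\sum_{C\text{ below }v}\lambda_C=\lambda_{C_j}\quad\text{for }v\in C_j .
\]
By the second equation, $z^+$ dominates a point of $\MF$ if $\lambda_{C_j}>0$, and the same clearly holds if $z_0>0$. Suppose that $(\lambda_{C_1},\lambda_{C_2})\ne(0,0)$. Then, by the first equation, both $z^+$ and $z^-$ dominate points of $\MF$. Otherwise, the second equation shows that both dominate points of $\MF(\mathbf e_v)$ of norm at most two, for some child $v$ of the root. Since $z$ is $\sqsubseteq$-minimal, it is the difference of these two points, so $\|z\|\le4k$.
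\end{proof}

\section{Discussion}\label{sec: discussion}

Theorem~\ref{thm: slow} shows that the exponent in Theorem~\ref{thm: main}(1) is at least $g/4$, while our upper bound is far larger. The examples use minimal Markov bases, so they leave open the possibility that the Graver basis satisfies a dimension-free inequality.

\begin{question}
Does Theorem~\ref{thm: poincare} hold with $n^c$ replaced by a constant that depends only on $g$? Is the optimal exponent in Theorem~\ref{thm: main}(1) linear in $g$?
\end{question}

Our method needs short circuits. Decomposable models have Markov bases of degree two, but their circuits can be long when several variables have many levels. By Theorem~\ref{thm: slow}(2), any bound for these models must use more than the degree of the moves and distance reduction.

\begin{question}
Does the heat-bath walk with the moves of degree two mix rapidly on every fiber of a fixed decomposable model, when the numbers of levels of all variables grow?
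\end{question}

\begin{thebibliography}{99}

\bibitem{AT03} S. Aoki and A. Takemura. Minimal basis for a connected Markov chain over $3\times3\times K$ contingency tables with fixed two-dimensional marginals. \textit{Aust. N. Z. J. Stat.} 45 (2003).

\bibitem{AT05} S. Aoki and A. Takemura. Distance-reducing Markov bases for sampling from a discrete sample space. \textit{Bernoulli} 11 (2005).

\bibitem{BKKPS} M. Bria\'nski, M. Kouteck\'y, D. Kr\'al', K. Pek\'arkov\'a and F. Schr\"oder. Characterization of matrices with bounded Graver bases and depth parameters and applications to integer programming. \textit{Math. Program.} (2024). arXiv:2202.05299.

\bibitem{CK} O. Clarke and D. Kosta. Distance reducing Markov bases. arXiv:2406.17730.

\bibitem{CKM} O. Clarke, D. Kosta and A. Milner. Distance reduction in bouquet decompositions and toric ideals of graphs. arXiv:2605.13662.

\bibitem{CDGJM} M. Cryan, M. Dyer, L. A. Goldberg, M. Jerrum and R. Martin. Rapidly mixing Markov chains for sampling contingency tables with a constant number of rows. \textit{SIAM J. Comput.} 36 (2006).

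\bibitem{DO} J. A. De Loera and S. Onn. All linear and integer programs are slim 3-way transportation programs. \textit{SIAM J. Optim.} 17 (2006).

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Nash inequalities for finite Markov chains. \textit{J. Theoret. Probab.} 9 (1996).

\bibitem{DS} P. Diaconis and B. Sturmfels. Algebraic algorithms for sampling from conditional distributions. \textit{Ann. Statist.} 26 (1998).

\bibitem{DG} M. Dyer and C. Greenhill. Polynomial-time counting and sampling of two-rowed contingency tables. \textit{Theoret. Comput. Sci.} 246 (2000).

\bibitem{FQW} W. Fu, Q. Qin and G. Wang. Spectral gap for the binary fixed-margin swap chain. arXiv:2606.22636.

\bibitem{HOW} R. Hemmecke, S. Onn and R. Weismantel. A polynomial oracle-time algorithm for convex integer minimization. \textit{Math. Program.} 126 (2011).

\bibitem{HS} S. Ho\c{s}ten and S. Sullivant. A finiteness theorem for Markov bases of hierarchical models. \textit{J. Combin. Theory Ser. A} 114 (2007).

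\bibitem{JS} M. Jerrum and A. Sinclair. Approximating the permanent. \textit{SIAM J. Comput.} 18 (1989).

\bibitem{KPW} D. Knop, M. Pilipczuk and M. Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. \textit{Proc. STACS} (2019). arXiv:1811.01296.

\bibitem{LP} D. A. Levin and Y. Peres. \textit{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{MS} B. Morris and A. Sinclair. Random walks on truncated cubes and sampling 0-1 knapsack solutions. \textit{SIAM J. Comput.} 34 (2004).

\bibitem{OA} OpenAI. \textit{Exact uniform sampling of contingency tables with arbitrary margins} and \textit{An FPRAS for cell-bounded contingency tables}. Preprints, September 2026, github.com/openai/math.

\bibitem{PY} G. Papandreou and A. L. Yuille. Perturb-and-MAP random fields: using discrete optimization to learn and sample from energy models. \textit{Proc. ICCV} (2011).

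\bibitem{SS} F. Santos and B. Sturmfels. Higher Lawrence configurations. \textit{J. Combin. Theory Ser. A} 103 (2003).

\bibitem{SW} C. Stanley and T. Windisch. Heat-bath random walks with Markov bases. \textit{Adv. in Appl. Math.} 92 (2018). arXiv:1605.08386.

\bibitem{Stu} B. Sturmfels. \textit{Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.

\bibitem{Vir} B. Vir\'ag. Random walks on finite convex sets of lattice points. \textit{J. Theoret. Probab.} 11 (1998).

\bibitem{Win} T. Windisch. Rapid mixing and Markov bases. \textit{SIAM J. Discrete Math.} 30 (2016). arXiv:1505.03018.

\end{thebibliography}

\end{document}
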